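# Characterizing the Davis–Maschler Consistent Solutions without Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study single-valued solutions for cooperative games with transferable utility (TU-games) that are consistent in the sense of Davis and Maschler. By Sobolev's theorem, the prenucleolus is the only such solution that is anonymous and covariant. We determine what happens when covariance is dropped. We first introduce the excess–welfare values, which are limits of minimizers of an exponential penalty on coalition excesses plus a separable convex penalty on payoffs. We then show that they are exactly the efficient, continuous and consistent solutions that treat equals equally, and we describe their two-person restrictions in closed form. Finally, without assuming continuity, we prove that the prenucleolus is the only efficient and consistent solution that is standard for two-person games.

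## 1. Introduction

A recurring question in the theory of TU-games is how far *consistency* determines a solution. Suppose that a solution has selected a payoff vector and that some players depart with their payoffs. Those who stay face a reduced game, and the solution is consistent if it confirms their payoffs there. We use the reduced game of Davis and Maschler (1965), in which a coalition of remaining players may hire departed players at their assigned payoffs.

The central result on this axiom is due to Sobolev (1975). With infinitely many potential players, the prenucleolus is the only single-valued solution that is consistent, anonymous and covariant. Orshan (1993) weakened anonymity to equal treatment. Both theorems rely on *covariance*, which requires payoffs to follow every rescaling of the game and every addition of an additive game.

Covariance excludes any concern for equality of payoffs, and several consistent solutions violate it. Examples are equal division, the solution of Dutta and Ray (1989) on convex games (Dutta, 1990), and egalitarian selections from the core (Arin and Iñarra, 2001; Arin et al., 2003). The closest classification we know is that of Yanovskaya (2016), who retains a weaker axiom called self-covariance. She finds three two-person solutions with consistent extensions: equal division, the standard solution and the constrained egalitarian solution.

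In other models, the whole class of continuous, symmetric and consistent rules is known. Young (1987) identified it for claims problems, and Lensberg (1987) gave a corresponding representation for bargaining problems. To our knowledge, the same problem for Davis–Maschler consistency has remained open. So has a more specific one. Hart and Mas-Colell (1989) characterized the Shapley value by their own consistency axiom and two-person standardness alone. Does the parallel statement hold for the prenucleolus? This paper settles both problems.

Our first result concerns a class that we call the *excess–welfare values*. Such a value is a limit of rules that weigh the complaints of coalitions against the inequality of payoffs, as the complaints receive an increasingly steep penalty. We prove that these values are the only continuous and consistent solutions satisfying equal treatment (Theorem 1).

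The second result identifies the two-person rules that extend to such a solution. Each is described by a function that assigns a *barrier* to every payoff level. The stronger player moves from equal division toward the standard solution for as long as his excess clears the barriers lying between the two payoffs (Theorem 2).

The third result uses no continuity. The prenucleolus is the only consistent solution that is standard for two-person games (Theorem 3). Combined with Theorem 2, this gives a characterization of the prenucleolus with neither covariance nor standardness among the axioms (Corollary 1).

Section 2 sets up the model, and Section 3 introduces the excess–welfare values. Section 4 characterizes them and their two-person restrictions. Section 5 treats the prenucleolus, and Section 6 concludes. The longer proofs are in the appendices.

## 2. Preliminaries

Let $U$ be an infinite set of potential players. A **game** is a pair $(N,v)$, where $N\subset U$ is finite and nonempty and $v:2^N\to\mathbb R$ satisfies $v(\emptyset)=0$. We write $P(N)$ for the set of nonempty proper subsets of $N$, $\mathbf 1_S$ for the indicator vector of $S$, $x(S)=\sum_{i\in S}x_i$, and $\|\cdot\|$ for the maximum norm.

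A **solution** $\varphi$ assigns to each game a vector $\varphi(v)\in\mathbb R^N$ with total $v(N)$. Efficiency is thus part of the definition. A solution is **anonymous** if it commutes with every renaming of players. Players $i$ and $j$ are **substitutes** if $v(S\cup\{i\})=v(S\cup\{j\})$ for all $S\subseteq N\setminus\{i,j\}$.

For $x(N)=v(N)$ and $\emptyset\ne N'\subseteq N$, the **reduced game** on $N'$ is given by $v^x_{N'}(N')=x(N')$ and

$$v^x_{N'}(S)=\max_{Q\subseteq N\setminus N'}\big(v(S\cup Q)-x(Q)\big)\quad\text{for } S\in P(N').$$

It is convenient to record a game and a payoff vector together. A **configuration** on $N$, where $|N|\ge2$, is a pair $(x,e)$ with $x\in\mathbb R^N$ and $e:P(N)\to\mathbb R$. Its game is given by $v(N)=x(N)$ and $v(S)=e(S)+x(S)$, so $e(S)$ is the **excess** of $S$. The configuration is **accepted** by $\varphi$ if $\varphi(v)=x$.

The **restriction** of $(x,e)$ to $N'$ is the configuration $(x_{N'},e')$ with

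$$e'(S)=\max\{e(T):T\cap N'=S\}.$$

Its game is the reduced game. We call $T\cap N'$ the **trace** of $T$. The **surplus** of $i$ over $j$ is $s_{ij}=\max\{e(T):i\in T,\ j\notin T\}$. The restriction to $\{i,j\}$ is therefore described by $(x_i,x_j,s_{ij},s_{ji})$.

A collection $\mathcal B\subseteq P(N)$ is **balanced** if $\mathbf 1_N$ is a combination of the vectors $\mathbf 1_S$, $S\in\mathcal B$, with strictly positive weights. For nonempty $\mathcal B$, this holds if and only if every $y$ with $y(N)=0$ and $y(S)\ge0$ on $\mathcal B$ has $y(S)=0$ on $\mathcal B$. We call $e$ balanced if every nonempty collection $\{S:e(S)\ge\alpha\}$ is balanced.

The **prenucleolus** lexicographically minimizes the decreasingly ordered excesses over all efficient vectors. Its excess function is balanced (Kohlberg, 1971; see Peleg and Sudhölter, 2007, Chapter 5). We also need the embedding on which Sobolev's proof rests. A proof is recalled in Appendix A.

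**Lemma 1** (Sobolev, 1975). *If $e$ is balanced on $N$, there are $M\supseteq N$ and $f:P(M)\to\mathbb R$ such that $f$ takes only values of $e$, is invariant under a transitive group of permutations of $M$, and restricts to $e$.*

## 3. Excess–Welfare Values

### 3.1 Definitions

We work with three axioms.

**Equal Treatment (ET):** If $i$ and $j$ are substitutes in $v$, then $\varphi_i(v)=\varphi_j(v)$.

**Continuity (CT):** For each $N$, the vector $\varphi(v)$ is continuous in $v$.

**Consistency (CON):** If $x=\varphi(v)$ and $\emptyset\ne N'\subseteq N$, then $\varphi(v^x_{N'})=x_{N'}$.

Thus (CON) says that restrictions of accepted configurations are accepted.

Let $k>0$, and let $h:\mathbb R\to\mathbb R$ be continuous and nondecreasing, with primitive $H$. Define $\psi^{k,h}(v)$ as the minimizer of

$$\frac1k\sum_{S\in P(N)}\exp\big(k(v(S)-x(S))\big)+\sum_{i\in N}H(x_i)\qquad\text{subject to } x(N)=v(N).$$

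On the feasible set, the first sum is strictly convex and coercive, and the second is convex and bounded below. So the minimizer exists and is unique, and $\psi^{k,h}$ is anonymous. An efficient $x$ is the minimizer if and only if

$$\sum_{S\ni i}\lambda_S-g_i\ \text{ does not depend on } i, \tag{1}$$

where $\lambda_S=\exp(k(v(S)-x(S)))$ and $g_i=h(x_i)$.

A solution is an **excess–welfare (EW) value** if it is the pointwise limit of a sequence $\psi^{k_m,h_m}$ with $k_m\to\infty$. No relation between $h_m$ and $k_m$ is imposed.

### 3.2 EW Values as Consistent Solutions

The solutions of (1) obey a sensitivity bound that does not depend on $k$ or $h$. Its proof uses the conformal decomposition familiar from proximity theorems in separable convex optimization (Hochbaum and Shanthikumar, 1990).

**Lemma 2.** *For each $n=|N|\ge2$ there is $K_n$ with the following property. Let $(\lambda,g)$ and $(\lambda',g')$ satisfy (1), let $\varepsilon>0$, and let $d\in\mathbb R^N$ satisfy $|d(N)|\le\varepsilon$. Suppose that*

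- *$\lambda'_S<\lambda_S$ if $d(S)>\varepsilon$, and $\lambda'_S>\lambda_S$ if $d(S)<-\varepsilon$;*
- *$g'_i\ge g_i$ if $d_i>\varepsilon$, and $g'_i\le g_i$ if $d_i<-\varepsilon$.*

*Then $\|d\|\le K_n\varepsilon$.*

**Lemma 3.** *Every $\psi^{k,h}$ is $K_n$-Lipschitz on $n$-player games, and every sequence $\psi^{k_m,h_m}$ has a pointwise convergent subsequence. Every EW value satisfies (ET), (CT) and (CON).*

Both lemmas are proved in Appendix A.

## 4. Consistency and Continuity

In this section we characterize the EW values, first on all games and then on two-person games.

### 4.1 The General Characterization

**Theorem 1.** *For a solution $\varphi$, the following statements are equivalent:*

- *(I) $\varphi$ satisfies (ET), (CT) and (CON).*
- *(II) $\varphi$ is an EW value.*

The proof rests on two lemmas, established in Appendices B and C.

**Lemma 4.** *(ET), (CT) and (CON) imply anonymity.*

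For the second lemma, consider configurations on pairwise disjoint sets $N^1,\dots,N^r$, called **blocks**. Let $X$ be the union of the blocks and $\mathcal P=\bigcup_tP(N^t)$. Write $x$ and $e$ for the combined payoffs and excesses.

A **transfer** is a vector $\mathbf 1_{\{p\}}-\mathbf 1_{\{q\}}\in\mathbb R^X$ with $x_p<x_q$, where $p$ and $q$ may lie in different blocks. A **redistribution** is a nonzero sum $\delta$ of transfers such that $\delta(N^t)=0$ for every $t$. Put

$$G(\delta)=\max\{e(S):S\in\mathcal P,\ \delta(S)>0\},\qquad L(\delta)=\max\{e(S):S\in\mathcal P,\ \delta(S)<0\}.$$

**Lemma 5.** *Let $\varphi$ satisfy (ET), (CT) and (CON). If all the configurations are accepted, then $G(\delta)\le L(\delta)$ for every redistribution $\delta$.*

In words, a redistribution from richer to poorer players cannot help a coalition whose complaint exceeds that of every coalition it hurts.

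*Proof of Theorem 1.* (II) ⇒ (I) is part of Lemma 3.

(I) ⇒ (II). Take finitely many games $(N^t,v^t)$, each with at least two players. By Lemma 4 we may assume that their player sets are disjoint. Form their accepted configurations. Let $\varepsilon>0$ be less than half of every positive difference between two payoffs. Define

$$\Lambda_k=\prod_{S\in\mathcal P}\big[\exp(k(e(S)-\varepsilon)),\ \exp(k(e(S)+\varepsilon))\big].$$

Call $g\in\mathbb R^X$ *monotone* if $x_p<x_q$ implies $g_p\le g_q$. Let $\mathcal C$ be the polyhedral cone of all vectors $g+\sum_tc_t\mathbf 1_{N^t}$ with $g$ monotone and $c_t\in\mathbb R$. Its polar cone $\mathcal D$ consists of the nonnegative combinations of transfers that sum to zero on every block.

We claim that, for all large $k$, some $\lambda\in\Lambda_k$ satisfies $\sum_S\lambda_S\mathbf 1_S\in\mathcal C$. If this fails at $k$, separation gives $\delta\in\mathcal D$ with

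$$\Psi_k(\delta):=\min_{\lambda\in\Lambda_k}\sum_S\lambda_S\,\delta(S)>0.$$

The hyperplanes $\delta(S)=0$ divide $\mathcal D$ into finitely many pointed rational cones. These cones do not depend on $k$, and $\Psi_k$ is linear on each of them. Hence $\Psi_k$ is positive at one of a fixed finite set of generators, which we may scale to be redistributions. For each such generator, Lemma 5 gives

$$\Psi_k(\delta)\le\exp(k(G(\delta)-\varepsilon))\sum_S|\delta(S)|-\exp(k(L(\delta)+\varepsilon))<0$$

for all large $k$. This proves the claim.

For large $k$ we thus have $\lambda\in\Lambda_k$ and a monotone $g$ that satisfy (1) on every block. By the choice of $\varepsilon$, there is a continuous nondecreasing $h$ with

$$h(x_p-\varepsilon)\le g_p\le h(x_p+\varepsilon)\quad\text{for all } p\in X.$$

Fix $t$, and let $x'=\psi^{k,h}(v^t)$ and $d=x'-\varphi(v^t)$. The multipliers of $x'$ are $\lambda'_S=\exp(k(e(S)-d(S)))$ and $g'_i=h(x'_i)$. They meet the hypotheses of Lemma 2, so $\|d\|\le K_{|N^t|}\varepsilon$.

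Now enumerate a countable set of games that, up to renaming, is dense for every number of players. Apply the construction to the first $m$ games with $\varepsilon\le1/m$ and $k_m\ge m$. The resulting $\psi^{k_m,h_m}$ converge to $\varphi$ on the dense set. By anonymity, (CT) and the uniform Lipschitz bound, they converge on every game. ∎

Neither (ET) nor (CON) can be omitted. The Shapley value satisfies (ET) and (CT) but not (CON). Next, fix a linear order on $U$, and give $v(N)$ to the first member of $N$ and zero to the others. This solution satisfies (CT) and (CON) but not (ET). We have not determined whether (CT) is independent of the other two axioms.

### 4.2 Two-Person Games

Let $c:\mathbb R\to[-\infty,+\infty]$ be any function. Consider a game on $\{i,j\}$. Write $v_i=v(\{i\})$, $v_j=v(\{j\})$ and $m=v(\{i,j\})/2$, and suppose that $v_i\ge v_j$. Call $\pi\ge0$ **admissible** if

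$$\pi\le\frac{v_i-v_j}{2}\qquad\text{and}\qquad v_i-m-\pi\ge c(z)\ \text{ whenever } |z-m|<\pi .$$

The admissible numbers form a closed interval $[0,\pi^*]$. The **barrier rule** associated with $c$ gives $m+\pi^*$ to player $i$ and $m-\pi^*$ to player $j$.

**Theorem 2.** *For a solution $\tau$ defined on two-person games, the following statements are equivalent:*

- *(I) $\tau$ extends to a solution satisfying (ET), (CT) and (CON).*
- *(II) $\tau$ is a barrier rule.*

The proof is in Appendix D.

### 4.3 Connections with Other Consistent Solutions

The three two-person solutions of Yanovskaya (2016) correspond to constant barriers. The choice $c\equiv-\infty$ gives the standard solution, and $c\equiv+\infty$ gives equal division. On superadditive games, $c\equiv0$ gives the constrained egalitarian solution. Theorem 2 shows that, without self-covariance, these are three members of an infinite-dimensional family.

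Familiar $n$-person solutions arise from simple sequences with $k\to\infty$.

- With $h_k\equiv0$, every limit is consistent and standard for two-person games. By Theorem 3 below it is the prenucleolus. Minimizing convex functions of the excesses goes back to Charnes and Kortanek (1970).
- With $h_k(z)=\exp(k^2)z$, the payoff penalty dominates, and the limit is equal division.
- With $h_k(z)=z$, the excess penalty vanishes on the core and diverges outside it. On games with a nonempty core, every limit selects the core element of least Euclidean norm (see Arin et al., 2003). On convex games this is the Dutta–Ray solution.

## 5. Consistency and Standardness

We now drop continuity and fix the two-person rule instead.

**Standardness (ST):** For every game on $\{i,j\}$, $\varphi_i(v)-v(\{i\})=\varphi_j(v)-v(\{j\})$.

**Theorem 3.** *A solution satisfies (ST) and (CON) if and only if it is the prenucleolus.*

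Covariance and equal treatment imply (ST), so Theorem 3 strengthens the theorems of Sobolev (1975) and Orshan (1993). The axioms (ST) and (CON) immediately place $\varphi(v)$ in the prekernel, that is, they give $s_{ij}=s_{ji}$ for all $i,j$. This does not suffice, because Orshan and Sudhölter (2003) found a nonempty, consistent, set-valued subsolution of the prekernel that does not contain the prenucleolus. Our proof, in Appendix E, uses single-valuedness to derive translation covariance for all games.

The two axioms are independent. The Shapley value satisfies (ST) but not (CON), and equal division satisfies (CON) but not (ST).

Under continuity, standardness can be replaced by a qualitative requirement.

**Exact Equal Treatment (EET):** For every game on $\{i,j\}$, $\varphi_i(v)=\varphi_j(v)$ if and only if $v(\{i\})=v(\{j\})$.

**Corollary 1.** *A solution satisfies (EET), (CT) and (CON) if and only if it is the prenucleolus.*

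*Proof.* The prenucleolus satisfies the axioms, since it is standard and is an EW value.

Conversely, two substitutes remain substitutes in their two-person reduced game, so (EET) and (CON) imply (ET). By Theorem 2, $\varphi$ is a barrier rule on two-person games. Suppose that $c(z)>-\infty$ for some $z$. A game with $m=z$ and $v_j<v_i<z+c(z)$ then has $\pi^*=0$, contrary to (EET). Hence $c\equiv-\infty$, and Theorem 3 applies. ∎

## 6. Conclusion

This paper describes all continuous solutions that treat equals equally and are consistent in the sense of Davis and Maschler. Each is a limit of rules that trade off coalitional complaints against a separable measure of inequality. On two-person games, the trade-off takes the form of a barrier function.

The results also clarify the role of covariance in the axiomatics of the prenucleolus. It is needed only for two-person games. Under continuity, it serves only to exclude solutions that sometimes give two unequal players the same payoff.

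Two questions remain. One is whether continuity can be removed from Theorem 1. The other is how the class expands when equal treatment is dropped.

---

# Appendix: Omitted Proofs

## A. Proofs of Results in Sections 2 and 3

*Proof of Lemma 1.* Balancing weights can be chosen rational. So for each value $\alpha$ of $e$ there is a list $S_{\alpha,1},\dots,S_{\alpha,m_\alpha}$ of the coalitions with excess at least $\alpha$, each occurring at least once, that covers every player the same number $t_\alpha$ of times.

Let $M$ be the set of tuples $(J_\alpha)_\alpha$, where $J_\alpha$ is a $t_\alpha$-element subset of $\{1,\dots,m_\alpha\}$. Identify $i\in N$ with the tuple $(\{l:i\in S_{\alpha,l}\})_\alpha$. This identification is injective, since the lowest list contains all singletons.

The coalition $T_{\alpha,l}=\{J:l\in J_\alpha\}$ has trace $S_{\alpha,l}$. Let $f(T)$ be the largest $\alpha$ such that $T=T_{\alpha,l}$ for some $l$, and let $f(T)=\min e$ if there is none. Then $f$ restricts to $e$. Permuting the positions within each list preserves $f$ and acts transitively on $M$. ∎

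*Proof of Lemma 2.* The hyperplanes $\delta(S)=0$ divide $\{\delta:\delta(N)=0\}$ into finitely many pointed cones. Let $\rho>0$ be the least nonzero value of $|\delta(S)|$ over all $S$ and all unit vectors $\delta$ on their extreme rays.

Put $d^0=d-(d(N)/n)\mathbf 1_N$, and suppose that $\|d^0\|>2n\varepsilon/\rho$. Write $d^0$ as a sum of at most $n$ vectors on extreme rays of one cone, and let $\delta$ be the longest of them. All summands have weakly the same sign on each $S$. Hence $\delta(S)>0$ implies $d^0(S)\ge\delta(S)>2\varepsilon$, and so $d(S)>\varepsilon$. Likewise, $\delta(S)<0$ implies $d(S)<-\varepsilon$. By (1) and the hypotheses,

$$0=\sum_S(\lambda'_S-\lambda_S)\delta(S)-\sum_i(g'_i-g_i)\delta_i<0,$$

a contradiction. So $K_n=1+2n/\rho$ works. ∎

*Proof of Lemma 3.* If $\|v'-v\|\le\varepsilon$, Lemma 2 applies to $d=\psi^{k,h}(v')-\psi^{k,h}(v)$. This gives the Lipschitz bound. Each $\psi^{k,h}$ is anonymous and vanishes on the zero game, so a diagonal argument gives a convergent subsequence. Every limit inherits (ET) and (CT).

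For (CON), let $x=\psi^{k,h}(v)$ with multipliers $\lambda$, and let $N'\subseteq N$ with $|N'|\ge2$. For $S\in P(N')$, put $\tilde\lambda_S=\sum_{T\cap N'=S}\lambda_T$. Coalitions containing $N'$ contribute equally to all members of $N'$, so $\tilde\lambda$ satisfies (1) on $N'$. Hence $x_{N'}=\psi^{k,h}(\tilde v)$, where

$$\tilde v(N')=x(N'),\qquad \tilde v(S)=x(S)+k^{-1}\log\tilde\lambda_S .$$

Moreover, $\|\tilde v-v^x_{N'}\|\le n/k$. Passing to the limit, with the uniform Lipschitz bound, gives (CON). ∎

## B. Auxiliary Lemmas and Proof of Lemma 4

In this appendix and the next, $\varphi$ satisfies (ET), (CT) and (CON). We often add copies of players, a device also used by Young (1987), Lensberg (1987) and Orshan (1993). The first lemma says when acceptance passes to the larger game.

Let $\Gamma$ be a group of permutations of $M$. Let $N\subseteq M$ contain exactly one player of each orbit, with $|N|\ge2$. Assume that $\varphi$ assigns $\Gamma$-invariant payoffs to $\Gamma$-invariant games.

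For each $S\in P(N)$, let $\mathcal F_S\subseteq P(M)$ be a nonempty union of orbits of coalitions with two properties:

- every member has trace $S$, $\emptyset$ or $N$;
- every orbit contains a member with trace $S$.

These families are then disjoint. Call a $\Gamma$-invariant configuration $(y,f)$ on $M$ **regular** if $f(T)<\min_S\max_{\mathcal F_S}f$ for every $T$ outside the families. Its restriction to $N$ has $e(S)=\max_{\mathcal F_S}f$.

**Lemma B.1.** *Suppose that some regular configuration is accepted.*

*(i) Every regular configuration whose restriction is accepted is itself accepted.*

*(ii) Let $(x,e)$ and $(x',e')$ be accepted on $N$, and let $d$ be the $\Gamma$-invariant extension of $x'-x$ to $M$. If $d(M)=0$ and*

$$\min_{T\in\mathcal F_S}d(T)\le e(S)-e'(S)\le\max_{T\in\mathcal F_S}d(T)\quad\text{for all } S\in P(N),$$

*then $x=x'$.*

*Proof.* (i) Let $Z$ be the set of regular configurations with accepted restriction. Let $k_S$ be the number of orbits in $\mathcal F_S$, and let $k_0$ be the number of remaining orbits in $P(M)$.

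By (CT), the accepted configurations on $N$ form a space homeomorphic to $\mathbb R^{2^{|N|}-1}$. A point of $Z$ is specified by such a configuration, by $k_S-1$ differences of excesses within each $\mathcal F_S$, and by $k_0$ positive slacks. So $Z$ is homeomorphic to $\mathbb R^D$, where $D=1+\sum_Sk_S+k_0$. This is also the dimension of the space of $\Gamma$-invariant games.

Among these games, those whose accepted configuration is regular form an open set. By (CON), sending each to its accepted configuration maps this set into $Z$, continuously and injectively. By Brouwer's invariance of domain, the accepted members of $Z$ form an open subset of $Z$. This subset is closed by (CT) and nonempty by assumption. Hence it equals $Z$.

(ii) Let $y$ and $y'$ be the invariant extensions of $x$ and $x'$. Define $w(M)=y(M)$ and

$$w(T)=\min\{e(S)+y(T),\ e'(S)+y'(T)\}\quad\text{for }T\in\mathcal F_S .$$

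Give all other coalitions a common, very low worth. The configurations of $w$ at $y$ and $y'$ are regular, and they restrict to $(x,e)$ and $(x',e')$. By (i), $y=\varphi(w)=y'$. ∎

Fix an ordered pair $(i,j)$, and write a configuration on it as $\rho=(a,b,e_1,e_2)$. Let $\Delta(\rho)$ be player $i$'s payoff under $\varphi$ in the game of $\rho$, minus $a$. Then $\Delta$ is continuous and vanishes exactly at accepted configurations. For $u_0=(1,-1,-1,1)$, we have

$$\Delta(\rho+tu_0)=\Delta(\rho)-t. \tag{2}$$

**Lemma B.2.** *$\Delta$ is nonincreasing in $a$ and $e_2$, and nondecreasing in $b$ and $e_1$. It strictly decreases when $a$ and $e_2$ strictly increase and $b$ and $e_1$ strictly decrease.*

*Proof.* For a positive rational $r$, let $\mathcal K_r$ be the convex set of vectors $u=(\alpha_1,-\alpha_2,-p_1,p_2)$ with $\alpha_1=r\alpha_2>0$ and $p_1,p_2\ge\min(\alpha_1,\alpha_2)$. We first show that $\rho$ and $\rho+u$ cannot both be accepted.

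Choose disjoint sets $M_1\ni i$ and $M_2\ni j$, each with at least two members, such that

$$|M_1|\alpha_1=|M_2|\alpha_2\ge\max(p_1,p_2).$$

Let $\Gamma$ consist of all permutations of $M=M_1\cup M_2$ that preserve both sets. Let $\mathcal F_{\{i\}}$ consist of the singletons in $M_1$, the set $M_1$, and the sets $M\setminus\{q\}$ with $q\in M_2$. Define $\mathcal F_{\{j\}}$ symmetrically.

The configuration with zero payoffs, excess $0$ on singletons and excess $-1$ elsewhere is regular, and it is accepted by (ET). Let $d$ equal $\alpha_1$ on $M_1$ and $-\alpha_2$ on $M_2$. It takes the values $\alpha_1,|M_1|\alpha_1,\alpha_2$ on $\mathcal F_{\{i\}}$, and the values $-\alpha_2,-|M_2|\alpha_2,-\alpha_1$ on $\mathcal F_{\{j\}}$. So Lemma B.1(ii) proves the assertion.

By connectedness, $\Delta(\rho+u)$ has constant sign as $\rho$ ranges over the accepted configurations and $u$ over $\mathcal K_r$. For $\rho=0$ and $u=(\alpha_1,-\alpha_2,-\alpha_1,\alpha_2)$, both stand-alone worths are zero. Then (ET) gives $\Delta(\rho+u)=-(\alpha_1+\alpha_2)/2$, so the sign is negative.

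It follows that the closed set $\{\Delta\le0\}$ is stable under adding any $u\in\mathcal K_r$. Indeed, if $\Delta(\rho)\le0<\Delta(\rho+u)$, then $\rho+tu$ is accepted for some $t\in[0,1)$, which forces $\Delta(\rho+u)<0$.

The set is therefore stable under adding sums and limits of such vectors. These limits include $(\alpha,0,0,0)$, $(0,-\alpha,0,0)$ and $(0,0,-p_1,p_2)$ for all $\alpha,p_1,p_2\ge0$. Both claims now follow from (2). ∎

By (ET), $\Delta(z,z,s,s)=0$. So Lemma B.2 gives $\Delta<0$ whenever $a>b$ and $e_1<e_2$. By (CON), every accepted configuration satisfies

$$y_i>y_j\ \Longrightarrow\ s_{ij}\ge s_{ji}. \tag{3}$$

Consequently, let $y=\varphi(w)$ and $y_i>y_j$, let $T$ attain $s_{ij}$, and let $Q$ contain $j$ but not $i$. Then

$$w(T)-w(Q)\ge y(T)-y(Q). \tag{4}$$

We mainly use two choices of $Q$.

- If $Q=(T\setminus\{i\})\cup\{j\}$, the right side of (4) equals $y_i-y_j$.
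- If $y_i>0>y_j$ and $Q$ is the set of all players with negative payoff, the right side is at least $y_i$.

**Lemma B.3.** *Let $(x,e)$ be accepted on $N$. Enlarge each player to a team whose members all have his payoff. For $S\in P(N)$, give the union of the teams of $S$ the excess $e(S)$. Give all other coalitions a common excess below $\min e$. The resulting configuration is accepted.*

*Proof.* Apply Lemma B.1(i), where $\Gamma$ permutes players within teams and $\mathcal F_S$ consists of the union of the teams of $S$.

We need one accepted regular configuration. Take the game with worth $0$ on unions of teams and $-1$ elsewhere. Its solution $y$ is constant on teams and has total zero. If $y\ne0$, the players with negative payoff form a union of teams, and (4) gives $y_i\le0$ for a player with $y_i>0$. So $y=0$, as required. ∎

*Proof of Lemma 4.* Use teams $\{i,i^*\}$ in Lemma B.3 and restrict to the starred players. This shows that acceptance is preserved by any bijection onto a disjoint player set. Every renaming is a composition of two such bijections. ∎

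**Lemma B.4.** *Let $(x,e)$ and $(x+d,e')$ be accepted on $N$, with $d(N)=0$. Suppose that for each $S\in P(N)$ there is $p_S\ge1$ with $e(S)-e'(S)=p_S\,d(S)$. Then $d=0$.*

*Proof.* Take an integer $r\ge\max(2,\max_Sp_S)$. Let $M=N\times\{1,\dots,r\}$, identify $N$ with $N\times\{1\}$, and let $\Gamma$ permute the $r$ copies. Let $\mathcal F_S$ consist of the sets $S\times\{l\}$ and the set $S\times\{1,\dots,r\}$.

Consider the configuration with zero payoffs, excess $0$ on the families and excess $-1$ elsewhere. It is regular and invariant under a transitive group, so it is accepted by Lemma 4. The extension of $d$ takes the values $d(S)$ and $r\,d(S)$ on $\mathcal F_S$. Lemma B.1(ii) now applies. ∎

By Lemma 4, $\Delta$ does not depend on the names of the two players. Call an interval $(b,a)$ **$E$-free** if $\Delta(a,b,E',E')\ge0$ for all $E'\ge E$. By Lemma B.2, subintervals of an $E$-free interval are $E$-free.

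**Lemma B.5.**

*(i) If $(b,a)$ is $E$-free, $a'<a$, $b'>b$ and $e_1>\max(e_2,E)$, then $\Delta(a',b',e_1,e_2)>0$. In particular, no accepted configuration has $y_i<a$, $y_j>b$ and $s_{ij}>\max(s_{ji},E)$.*

*(ii) If an accepted configuration has $x_i>x_j$, then $(x_j,x_i)$ is $s_{ij}$-free.*

*(iii) The union of two overlapping $E$-free intervals is $E$-free.*

*Proof.* For (i), compare with $(a,b,E',E')$, where $\max(e_2,E)<E'<e_1$, and use Lemma B.2.

For the other parts we use three-player games, with the following bound. Fix the worths of the singletons and of $N$, and bound the worths of the pairs from above. Then $y=\varphi(w)$ is bounded. To see this, apply (4) to a richest player $i$ and a poorest player $j$, with $Q=\{j\}$. If $T=\{i\}$, it bounds $y_i-y_j$. If $T=N\setminus\{j\}$, it bounds $-2y_j$. Either bound suffices. Hence pairs with sufficiently low worth affect no surplus at $y$.

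(ii) Let $(a,b,e_1,e_2)$ be accepted with $a>b$, and let $E\ge e_1$. Take $x=(a,b,b)$ with

$$e(\{1\})=e_1,\qquad e(\{2\})=e_2,\qquad e(\{1,2\})=e(\{3\})=E,$$

and make the other two pairs very low. Let $y=x+d$ be the solution of this game. At $y$ we have

$$s_{13}=\max(e_1-d_1,E+d_3),\qquad s_{23}\ge E+d_3,\qquad s_{31}=s_{32}=E-d_3 .$$

The restriction $(a+d_1,b+d_2,e_1-d_1,e_2-d_2)$ is accepted, so $d_1d_2\ge0$ by Lemma B.2.

If $d_3>0$, then $d_2\le0$, so $y_3>y_2$ and $s_{32}<s_{23}$. If $d_3<0$, then $d_1\ge0$, so $y_1>y_3$ and $s_{13}\le E<s_{31}$. Both cases contradict (3). Hence $d_3=0$, and so $d=0$. Restricting to $\{1,3\}$ shows that $(a,b,E,E)$ is accepted.

(iii) Let $(b,a)$ and $(b',a')$ be $E$-free, with $b<b'<z<a<a'$. Fix $E'\ge E$ and $\eta>0$. Take $x=(a'-\eta,z,b+\eta)$, with singleton excesses $(E'+2\eta,E'+\eta,E')$ and very low pairs. Let $x+d$ be the solution of this game.

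By (i), $\Delta$ is positive at the restrictions of the given configuration to $(1,2)$ and to $(2,3)$. By Lemma B.2, neither $d_1\le0\le d_2$ nor $d_2\le0\le d_3$ holds. Since $d_1+d_2+d_3=0$, we obtain $d_1>0>d_3$. Lemma B.2 then gives

$$\Delta(a'-\eta,\ b+\eta,\ E'+2\eta,\ E')>0 .$$

Let $\eta\to0$. ∎

## C. Proof of Lemma 5

Suppose that $G>L$ for some redistribution $\delta$. We modify the configurations in several steps, preserving acceptance and the inequality $G>L$, until Lemma B.4 is contradicted.

**Step 0: Matched pairs.** Write $\delta$ as a sum of as few transfers as possible. Then no player both gives and receives, since two such transfers could be merged.

Restrict each block to the support of $\delta$, and discard the blocks on which $\delta$ vanishes. By Lemma B.3, replace each player $p$ by a team of $|\delta_p|$ players. These operations preserve $G$ and $L$.

We may now assume that every player is a *gainer* ($\delta_p=1$) or a *loser* ($\delta_p=-1$). Each gainer is matched to his own strictly richer loser, and each block has equally many gainers and losers. Among counterexamples of this form, take one with the fewest blocks. Let $z_-$ and $z_+$ be the least and greatest payoffs, let $I=(z_-,z_+)$, and let $E$ be the greatest excess.

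**Step 1: The interval $I$ is $E$-free.** Suppose that some $z\in I$ is not strictly between two payoffs of any one block. Call a block *upper* if it contains a payoff above $z$. Such a block contains no payoff below $z$, so each of its gainers is matched into an upper block.

Counting gainers and losers shows that no matched pair joins an upper block to a non-upper block. Both kinds of block exist. The group containing a coalition that attains $G$ is then a counterexample with fewer blocks, which is impossible.

So $I$ is the union of the open intervals between the extreme payoffs of the blocks. Lemma B.5(ii) and (iii) give the claim.

**Step 2: Merging the blocks.** Put $N=X$, and let $\beta_0>E$ be large. Define $f^t(S)=e(S)-\beta_0$ for $S\in P(N^t)$, and $f^t(\emptyset)=f^t(N^t)=0$. Consider the configuration on $N$ with payoffs $x$ and excesses

$$\beta_0+\sum_tf^t(T\cap N^t),\qquad T\in P(N).$$

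Let $y=x+d$ be the solution of its game, and put $D_t=d(N^t)$.

Replacing a member of a coalition by a nonmember from the same block changes its worth by an amount bounded independently of $\beta_0$. By (4), the differences $d_i-d_j$ within a block are bounded independently of $\beta_0$. Hence, for large $\beta_0$,

$$f^t(S)-d(S)<\max(0,-D_t)\quad\text{for all }S\in P(N^t). \tag{5}$$

Suppose that $D_t<0<D_s$ for some blocks $t$ and $s$. At $y$, the union of the blocks with negative $D$ has excess above $\beta_0$. By (5), its excess is strictly larger than that of any coalition meeting $N^s$. Thus $s_{ij}>\max(s_{ji},E)$ for all $i\in N^t$ and $j\in N^s$. The average of $x$ over any block lies in $I$, so we can choose $i$ and $j$ with $y_i<z_+$ and $y_j>z_-$. This contradicts Lemma B.5(i).

Hence every $D_t$ is zero. By (5), the reduced game on each block is the original game of that block, so $y=x$.

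In the merged configuration, a coalition that splits exactly one block has the excess and the $\delta$-value of its trace on that block. A coalition that splits no block has $\delta$-value zero. All other coalitions have excess at most $2E-\beta_0$. So $G$ and $L$ are unchanged for large $\beta_0$.

From now on, $(x,e)$ denotes the current accepted configuration on $N$, $v$ denotes its game, and $n=|N|$. The number $E$ and the interval $I$ stay fixed.

**Step 3: Equalizing the gaps.** We show the following. If $x_i<u<z_+$, we can replace $x_i$ by $u$ and retain acceptance, provided that we weakly increase $e(\{i\})$ by a suitable amount. All other excesses remain the same.

Let $V=\max_S|v(S)|$ and $u_1>\max(u,2V)$, and let $\Omega$ be large. Add a player $i'$. For $u'\in[u,u_1]$ and $\theta\ge-\Omega$, define

$$w(S)=v(S)\ \ (S\subseteq N\setminus\{i\}),\qquad w(S\cup\{i'\})=v(S)+u'\ \ (i\in S\subseteq N),\qquad w(\{i'\})=\theta .$$

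Every other coalition contains exactly one of $i$ and $i'$. Give it worth $-\Omega$, and let $y=\varphi(w)$. Whenever $y_{i'}=u'$, the reduced game on $N$ is $v$, so that $y_N=x$.

First take $\theta=-\Omega$. Then $y_i=y_{i'}$ by (ET). So $y_{i'}=u'$ would force $u'=x_i$, which is impossible.

Suppose that $y_{i'}>u_1$ at $u'=u_1$. Then the set $Q$ of players with negative payoff is nonempty and lies in $N\setminus\{i\}$. Apply (4) to $i$, a member of $Q$, and the set $Q$. If $i'\in T$, it gives $2V+u_1>2u_1$. If $i'\notin T$, it gives $V-\Omega>0$. Both are false. So $y_{i'}<u'$ at $u'=u_1$, and by (CT) also at $u'=u$.

Now fix $u'=u$ and increase $\theta$. Suppose that $y_{i'}<u$ for all $\theta$. Then $y$ stays bounded. This is clear if $i'$ is a richest player. Otherwise, apply (4) to a richest and a poorest player. The coalition $T$ differs from $\{i'\}$, so $w(T)-w(Q)$ is bounded above independently of $\theta$.

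For large $\theta$ we therefore have $s_{i'j}>\max(s_{ji'},E)$ for all $j\in N$. Also $y(N)>x(N)$, so some $j\in N$ has $y_j>z_-$. This contradicts Lemma B.5(i).

Hence $y_{i'}=u$ for some $\theta$. Restrict to $(N\setminus\{i\})\cup\{i'\}$ and rename $i'$ as $i$. For large $\Omega$, the only excess that can change is that of $\{i\}$, which becomes $\max(e(\{i\}),\theta-u)$. This proves the assertion.

Choose $\gamma>0$ below every gap between matched players, with $n\gamma<G-L$. Raise each gainer in turn to his partner's payoff minus $\gamma$. Then $L$ is unchanged, $G$ does not decrease, and every gainer's payoff lies in $I$.

**Step 4: Raising the neutral coalitions.** Call $S\in P(N)$ *neutral* if $\delta(S)=0$. Fix $\beta>\max(E,\max e)$. We show that the excesses of a neutral $S$ and of its complement can both be raised to $\beta$ without losing acceptance. The argument uses only $\max e\le\beta$, so it can be repeated. It resembles Lensberg's (1987) use of a duplicated problem to derive independence of irrelevant alternatives.

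Let $N^*$ be a disjoint copy of $N$, and put $M=N\cup N^*$ and $C=S^*$. For large $\Omega$, define

$$w(T\cup T^*)=v(T)+x(T)\ \ (T\subseteq N),\qquad w(C)=\theta_1,\qquad w(M\setminus C)=\theta_2 .$$

Give all other coalitions worth $-\Omega$. Put $B_1=\beta+x(S)$ and $B_2=\beta+2x(N)-x(S)$. Move $(\theta_1,\theta_2)$ along the two segments from $(B_1,-\Omega)$ to $(B_1,B_2)$ to $(-\Omega,B_2)$. Let $(y,f)$ be the accepted configuration of $w$.

For $i\notin S$, (ET) gives $y_i=y_{i^*}$. Suppose that $i\in S$ and $y_i>y_{i^*}$. By (4), a coalition attaining $s_{ii^*}$ has worth above $-\Omega$, so it must be $M\setminus C$. Hence $\theta_2>-\Omega$ and, by (3), $f(M\setminus C)\ge f(C)$. Symmetrically, $y_{i^*}>y_i$ implies $\theta_1>-\Omega$ and $f(C)\ge f(M\setminus C)$.

Thus $y(S)\le y(S^*)$ at the start of the path, and $y(S)\ge y(S^*)$ at its end. By (CT), we can choose a point at which $y(S)=y(S^*)$.

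At this point $y_i=y_{i^*}$ for all $i$. Otherwise both strict inequalities occur within $S$, and so $f(C)=f(M\setminus C)$. Consider the reduced game on $S\cup S^*$. With $\theta_1=\theta_2=-\Omega$, the game $w$ would be invariant under exchanging $S$ and $S^*$. The two special coalitions have traces $S^*$ and $S$, and they contribute the equal worths $f(C)+y(S^*)$ and $f(M\setminus C)+y(S)$. So the reduced game is invariant under the exchange, and Lemma 4 gives a contradiction.

The vector $y$ is bounded independently of $\Omega$. This is clear if all payoffs have the same weak sign. Otherwise, apply (4) to $i,j\in N$ with $y_i>0>y_j$, taking for $Q$ the players with negative payoff. The set $Q$ has the form $R\cup R^*$, and $T$ is neither $C$ nor $M\setminus C$. So $y_i$ is bounded above, and the total payoff is fixed.

For large $\Omega$, the restriction to $N$ is therefore $(x+d,\ e-2d)$, where $d=y_N-x$ and $2d$ denotes the function $T\mapsto2d(T)$. Lemma B.4 gives $d=0$.

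By the choice of the path, we now have $\max(f(C),f(M\setminus C))=\beta$. The coalition $S$ contains a gainer $i$, and $y_i=y_{i^*}\in I$. If $f(C)\ne f(M\setminus C)$, the pair $i,i^*$ contradicts Lemma B.5(i). So both excesses equal $\beta$, and the restriction to $N^*$ is the desired configuration.

After repeating this step, every neutral coalition has excess $\beta$.

**Step 5: A second accepted configuration.** Let $d=(\gamma/2)\delta$, $x'=x+d$ and $\mu=(G+L)/2$. Define

$$e'(S)=\begin{cases}\beta&\text{if }\delta(S)=0,\\ \mu&\text{if }\delta(S)<0,\\ \min(\mu,\ e(S)-d(S))&\text{if }\delta(S)>0.\end{cases}$$

Since $|d(S)|<(G-L)/2$, each $S$ satisfies $e(S)-e'(S)=p_S\,d(S)$ for some $p_S\ge1$. As $d\ne0$, Lemma B.4 yields a contradiction once we show that $(x',e')$ is accepted.

First, $e'$ is balanced. A nonempty level set above $\mu$ consists of the neutral coalitions and is closed under complements. Every other level set contains all neutral coalitions, all coalitions with $\delta(S)<0$, and a coalition with $\delta(S)>0$ that attains $G$.

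Suppose that $y(N)=0$ and that $y$ is nonnegative on such a level set. Then $y$ vanishes on all neutral coalitions, and hence on every pair consisting of a gainer and a loser. So $y$ is a multiple of $\delta$. Since both signs of $\delta(S)$ occur in the level set, $y=0$.

Number the matched pairs $1,\dots,q$. At $x'$, both members of pair $t$ have the same payoff $z_t\in I$. Take $(M,f)$ from Lemma 1 applied to $e'$, and define a configuration on $M\times\{1,\dots,q\}$ as follows:

- each player in the layer $M\times\{t\}$ has payoff $z_t$;
- the coalition $T\times\{1,\dots,q\}$, for $T\in P(M)$, has excess $f(T)$;
- each nonempty proper union of layers has excess $\beta$;
- every other coalition has excess $\min e'$.

Identify a player $i$ of pair $t$ with $(i,t)$. Unions of matched pairs are neutral, so this configuration restricts to $(x',e')$.

By Lemma 4, the solution of its game pays a common amount $z_t+\eta_t$ on layer $t$, with $\sum_t\eta_t=0$. Suppose that $\eta_t<0<\eta_s$. All the given excesses are at most $\beta$. So, at the solution, the union of the layers with negative $\eta$ has excess above $\beta$, and strictly above that of every coalition meeting layer $s$. A player of layer $t$ and a player of layer $s$ then contradict Lemma B.5(i).

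Hence $\eta=0$, and the configuration is accepted. By (CON), so is $(x',e')$. This completes the proof. ∎

## D. Proof of Theorem 2

(I) ⇒ (II). For $b<a$, let $\kappa(b,a)\in[-\infty,+\infty]$ be the infimum of the numbers $E$ for which $(b,a)$ is $E$-free. By continuity, $(b,a)$ is $E$-free exactly when $E\ge\kappa(b,a)$. We claim that, for $a>b$,

$$\Delta(a,b,e_1,e_2)\ge0\iff e_1\ge\max\big(e_2,\kappa(b,a)\big). \tag{6}$$

The right side implies the left by Lemma B.2. Conversely, let $t=\Delta(a,b,e_1,e_2)\ge0$. By (2), the configuration $(a+t,b-t,e_1-t,e_2+t)$ is accepted. Then (3) gives $e_1\ge e_2$, and Lemma B.5(ii) shows that $(b,a)$ is $e_1$-free.

Define $c(z)=\inf_{\eta>0}\kappa(z-\eta,z+\eta)$. Clearly $\kappa(b,a)\ge\sup_{b<z<a}c(z)$. If $E$ exceeds this supremum, every point of $(b,a)$ has an $E$-free neighborhood. By compactness and Lemma B.5(iii), each interval $(b+\eta,a-\eta)$ is $E$-free. By continuity, so is $(b,a)$. Hence

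$$\kappa(b,a)=\sup_{b<z<a}c(z).$$

Now take a two-person game with $v_i\ge v_j$. By (3), $\varphi_i(v)\ge m$. For $\pi>0$, we have $\varphi_i(v)\ge m+\pi$ exactly when

$$\Delta(m+\pi,\ m-\pi,\ v_i-m-\pi,\ v_j-m+\pi)\ge0 .$$

By (6), this holds exactly when $\pi$ is admissible. So $\varphi_i(v)=m+\pi^*$.

(II) ⇒ (I). For each integer $k\ge1$, let $h_k$ be continuous, with slope $\exp(kc_{k,l})$ on the cell $[l/k,(l+1)/k]$ for every integer $l$. Here $c_{k,l}$ is the supremum of $c$ on that cell, truncated to $[-k,k]$. By Lemma 3, a subsequence of $\psi^{k,h_k}$ converges to a solution satisfying the three axioms.

In a two-person game with $v_i\ge v_j$, condition (1) says that $\psi^{k,h_k}_i(v)=m+\pi_k$, where $\pi_k$ is the zero of the strictly decreasing function

$$\Phi_k(\pi)=\exp(k(v_i-m-\pi))-\exp(k(v_j-m+\pi))-\big[h_k(m+\pi)-h_k(m-\pi)\big].$$

Since $\Phi_k(0)\ge0$, we have $\pi_k\ge0$.

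Let $0<\pi<\pi^*$. Then $v_i-m-\pi>v_j-m+\pi$. For large $k$, the bracket is at most $2\pi\exp(k(v_i-m-\pi^*))$. So $\Phi_k(\pi)>0$ for large $k$.

Let $\pi>\pi^*$, so that $\pi$ is not admissible. One possibility is that $v_i-m-\pi<v_j-m+\pi$. The other is that $c(z)>v_i-m-\pi$ for some $z$ with $|z-m|<\pi$. In the latter case, the bracket is at least $k^{-1}\exp(k\min(c(z),k))$ for large $k$. In both cases $\Phi_k(\pi)<0$ for large $k$.

Hence $\pi_k\to\pi^*$, and the limit extends the barrier rule. ∎

## E. Proof of Theorem 3

The prenucleolus is standard, and it is consistent by Sobolev (1975).

Conversely, let $\varphi$ satisfy (ST) and (CON). Every accepted configuration then has $s_{ij}=s_{ji}$. Consequently, inequality (4) holds for every pair of players, whatever their payoffs.

**Claim.** *Let $(x,e)$ be accepted on $N$, and let $i\in N$, $i'\notin N$ and $u\in\mathbb R$. Replace player $i$ by $i'$ and his payoff by $u$, keeping all excesses. The resulting configuration is accepted.*

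*Proof.* Let $v$ be the game of $(x,e)$, and let $V=\max_S|v(S)|$. Choose $\omega>\max(0,-\min e)$, and then choose $\Omega$ large. On $N\cup\{i'\}$, define

$$w(S)=v(S)\ \ (S\subseteq N\setminus\{i\}),\qquad w(S\cup\{i'\})=v(S)+u\ \ (i\in S\subseteq N),$$

$$w(\{i'\})=u-\omega,\qquad w(N)=v(N)-\omega .$$

Give all other coalitions worth $-\Omega$. Let $(y,f)$ be the accepted configuration of $w$. By efficiency,

$$f(\{i'\})=-\omega+(u-y_{i'}),\qquad f(N)=-\omega-(u-y_{i'}). \tag{7}$$

Suppose that $y_{i'}>y_i$. By (4), a coalition attaining $s_{i'i}$ has worth above $-\Omega$, so it is $\{i'\}$. Then $f(\{i'\})=s_{ii'}\ge f(N)$, which gives $y_{i'}\le u$. Similarly, $y_{i'}<y_i$ implies $y_{i'}\ge u$. So $y_{i'}$ always lies between $y_i$ and $u$.

We next bound $y$ independently of $\Omega$. Let $Q_0=\{j\in N:y_j<0\}$. If $Q_0$ is empty, all payoffs are at least $-|u|$, and their total is fixed.

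Otherwise, let $Q=Q_0\cup\{i'\}$ if $i\in Q_0$, and let $Q=Q_0$ if not. Then $w(Q)\ge-V-|u|$, and $y(Q)$ exceeds the sum of all negative payoffs by at most $|u|$. Every worth is at most $V+|u|$. Apply (4) to any $j\in N$ with $y_j>0$, a member of $Q_0$, and the set $Q$. This gives $y_j\le2V+3|u|$. So all payoffs are bounded above, and their total is fixed.

For large $\Omega$, we therefore have $s_{i'i}=f(\{i'\})$ and $s_{ii'}=f(N)$. By (7), $y_{i'}=u$. The reduced game on $N$ is then $v$, so $y_N=x$.

At $y$, every coalition containing exactly one of $i$ and $i'$ has excess at most $-\omega<\min e$. Hence the restriction to $(N\setminus\{i\})\cup\{i'\}$ is the configuration in the claim. ∎

Applying the claim repeatedly, with new players as intermediaries, shows that acceptance depends neither on the payoffs nor on the names of the players. In particular, $\varphi$ is anonymous.

Finally, let $(x,e)$ be the configuration of a game $v$ with at least two players at its prenucleolus. Then $e$ is balanced. Take $(M,f)$ from Lemma 1. The configuration $(0,f)$ is invariant under a transitive group, so it is accepted. By (CON), $(0,e)$ is accepted. Since acceptance does not depend on the payoffs, $(x,e)$ is accepted as well, that is, $\varphi(v)=x$. ∎
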